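# Breakdown of the Adiabatic Limit for Disordered Bosons in a Two-Dimensional Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional disordered Bose Hubbard model when the hopping is ramped down and back up in a time $2\tau$. For smooth ramps within a uniformly stable superfluid, we obtain the large $\tau$ limit of the nonlinear Gutzwiller dynamics exactly, with or without projection and without expanding in the disorder. The ramp leaves a Gaussian phase field whose variance $\sigma^2$ does not vanish as $\tau\to\infty$. In the thermodynamic limit the order parameter recovers only a fraction $e^{-\sigma^2/2}$ of its initial magnitude, the residual energy is $B/\tau^2$ with $B>0$, and the oscillations of the defect density persist. On an $L\times L$ lattice they acquire a Gaussian envelope in $\tau/L$. For the exact quantum dynamics with smoothly distributed disorder, we prove that slow ramps from a state independent of the disorder cannot reach both the ground state energy density and the equilibrium order parameter of a superfluid.

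## I. Introduction

Repulsive lattice bosons in a random potential can form a superfluid, a Mott insulator or a Bose glass [1]. Cold atom experiments prepare these phases by ramps, so it matters whether a slow ramp is reversible. Experiments find that it is not when the ramp involves the Bose glass [2]. A slow ramp inside the superfluid is usually regarded as adiabatic.

Lin, Sensarma, Sengupta and Das Sarma [3] simulated a cyclic ramp of the hopping on the square lattice, using a projected Gutzwiller wavefunction [4]. They found that the order parameter returns to its initial value at large $\tau$, and that disorder damps the oscillations of the defect density, which they described by an exponential. With disorder, they could not extract a scaling form for the order parameter or the energy.

Analytic results are limited to other regimes. Polkovnikov and Gritsev [5] showed that the adiabatic limit can fail in clean low-dimensional systems, for example when they start at a nonzero temperature. Radonjić and Pelster [6] treated the switching of disorder to second order in the potential. Their formula is the closest precursor of our weak disorder expression, but they evaluate it in three dimensions, where slow switching restores equilibrium. Sudden quenches in two dimensions were studied in Ref. [7], and an adiabatic theorem for trapped condensates was proved in Ref. [8].

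In this paper, we determine the large $\tau$ behaviour of all three observables of Ref. [3], for smooth ramps inside the superfluid and any ratio $L/\tau$. We find that in the thermodynamic limit the order parameter does not return. The mechanism follows from a counting argument of the Imry-Ma type [9]. Sound equalizes the chemical potential only over distances of order $\tau$. In $d$ dimensions the potential averaged over such a region is of order $\tau^{-d/2}$. The initial density screens it, but the screening is spoiled when the ramp changes the compressibility. Different regions then accumulate phase differences of order $\tau^{1-d/2}$, which do not decrease for $d=2$. We prove that this picture survives both the nonlinearity and the scattering of sound, and we compute the coefficients. We also prove a related bound for the exact quantum dynamics.

Section II introduces the variational dynamics and Section III the equilibrium superfluid. Section IV states the main result, which is proved in Section V. Section VI treats the exact dynamics, and Section VII summarizes the results and their limitations.

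## II. Variational Wavefunction

We consider
$$H=-J\sum_{\langle xy\rangle}(b_x^\dagger b_y+{\rm h.c.})+\frac U2\sum_x\hat n_x(\hat n_x-1)+\sum_x(v_x-\mu_0)\hat n_x \tag{1}$$
on the infinite square lattice or an $L\times L$ torus, with at most $m$ bosons per site. The $v_x$ are independent and uniform on $[-V/2,V/2]$. An overline denotes their average, and $c,C$ denote positive constants.

The variational state is $e^{-iS}\prod_x\sum_l f_{lx}|l\rangle_x$, and it evolves by
$$i\dot f_{lx}=\partial(\mathcal E+\dot J\mathcal G)/\partial f^*_{lx}. \tag{2}$$
In plain Gutzwiller theory $S=0$, $\mathcal E=\langle H\rangle$ and $\mathcal G=0$. In the projected theory of Ref. [3], $\mathcal E$ is the real variational energy of the second order effective Hamiltonian, and $\mathcal G=-\langle\partial_JS\rangle$ to first order.

We use only the following properties, which both theories share.

- $\mathcal E$ and $\mathcal G$ are sums of translates of smooth, finite range functions of $f$, $v$ and $J$.
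- They are invariant under the overall phase of each site and under the global rotation $f_{lx}\to e^{il\theta}f_{lx}$.
- $\mathcal E$ is even and $\mathcal G$ is odd under $f\to f^*$.
- Adding $\delta$ to every $v_x$ adds $\delta\sum_xn_x$ to $\mathcal E$, where $n_x=\sum_ll|f_{lx}|^2$.

The local order parameter is also a smooth, finite range function, and the global rotation multiplies it by $e^{i\theta}$.

Fix $l_0<m$. Where $f_{l_0}$ and $f_{l_0+1}$ are nonzero, write $f_l=e^{i(\theta_0+l\theta)}\tilde f_l$, with $\tilde f_{l_0},\tilde f_{l_0+1}>0$ and $\tilde f_l=(\alpha_l+i\beta_l)/\sqrt2$ for the other levels. Then
$${\rm Im}\sum_lf_l^*df_l=d\theta_0+n\,d\theta+\tfrac12\sum_l(\alpha_ld\beta_l-\beta_ld\alpha_l),$$
so $X=(n,\alpha)$ and $\vartheta=(\theta,\beta)$ are canonically conjugate. The energy depends on $\vartheta$ only through $Y=D\vartheta\equiv(\nabla_1\theta,\nabla_2\theta,\beta)$, where $\nabla_j$ is the lattice difference, and it is even in $Y$. Equation (2) becomes
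$$\dot X=D^*\partial_Y(\mathcal E+\dot J\mathcal G),\qquad\dot\vartheta=-\partial_X(\mathcal E+\dot J\mathcal G). \tag{3}$$
We write $\mathbf 1$ for the field equal to $(1,0,\dots,0)$ on every site.

## III. The Equilibrium Superfluid

We call the superfluid *uniformly stable* on $[J_f,J_i]$ if it has states $X^*(J,v)$, $Y=0$ with three properties.

(a) $X^*$ is translation covariant and smooth in $(J,v)$ in the supremum norm, for all allowed $v$, and $|f_{l_0}|,|f_{l_0+1}|\ge c$.

(b) $\partial_X\mathcal E=\mu(J)\mathbf 1$ with nonrandom $\mu$, and the filling $\overline{n^*_x}$ is independent of $J$.

(c) The Hessians $M=\partial_X^2\mathcal E$ and $P=\partial_Y^2\mathcal E$ obey $M,P\ge c$.

On the torus we use the periodic extension of $v$.

A translation covariant function of $v$ will be called a homogeneous field. It is *quasi-local* if it is bounded and $|\partial q_x/\partial v_y|\le Ce^{-c|x-y|}$. Since $M$ has finite range, the Neumann series shows that $M^{-1}$ has exponentially decaying entries. Differentiating (b) then shows that $X^*$, $M^{-1}\mathbf 1$ and their $J$ derivatives are quasi-local.

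The compressibility, the stiffness and the long wavelength density covariance are
$$\kappa=\overline{(M^{-1}\mathbf 1)_n},\qquad k\cdot\rho_sk=\inf_\chi\overline{(k+D\chi)\cdot P(k+D\chi)},$$
$$\mathcal C(J,J')=\sum_x{\rm Cov}\big(n_0^*(J),n_x^*(J')\big). \tag{4}$$
Here $\chi$ runs over homogeneous fields and $k$ stands for the constant field $Y=(k_1,k_2,0)$. Both $\kappa$ and $\rho_s$ are positive and smooth in $J$.

Uniform stability holds at strong coupling, even when the disorder exceeds the hopping.

**Proposition 1.** *Let the filling be $l_0+\frac12$, and let $J_f<J_i$ and $V<8(l_0+1)J_f$. For large enough $U$, the plain and projected theories are uniformly stable on $[J_f,J_i]$, and $\kappa$ is not constant there. The same holds at any noninteger filling and any $J_f>0$ if $V$ is small enough.*

*Proof.* Put $\alpha=\beta=0$, $\nu=n-l_0$, $\varphi=\sqrt{\nu(1-\nu)}$ and $\tilde J=(l_0+1)J$. Up to $O(1/U)$ and a shift of $\mu$, both theories reduce to the two-level functional
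$$\mathcal E=-2\tilde J\sum_{\langle xy\rangle}\varphi_x\varphi_y\cos(\theta_x-\theta_y)+\sum_xv_x\nu_x. \tag{5}$$
Here $P$ equals $2\tilde J\varphi_x\varphi_y$ on each bond. With $z_x=\delta\nu_x/2\varphi_x^2$,
$$\delta\nu\cdot M\delta\nu=2\tilde J\sum_{\langle xy\rangle}\varphi_x\varphi_y\big[z_x^2+z_y^2-2(1-2\nu_x)(1-2\nu_y)z_xz_y\big]. \tag{6}$$
Thus (c) holds whenever $\inf\varphi>0$.

Condition (b) reads $\varphi_x=h_x/\sqrt{(v_x-\mu)^2+4h_x^2}$, where $h_x=\tilde J\sum_{y\sim x}\varphi_y$. This map is increasing and bounded by $\frac12$. If $\sup|v_x-\mu|<4\tilde J$, a small positive constant is a subsolution, so iteration gives a solution with $\inf\varphi>0$. By (6) it is unique among such solutions, and by the implicit function theorem it is analytic in the parameters.

At $\mu=0$ symmetry gives half filling. There $\kappa$ is positive and analytic for $\tilde J>V/8$ and tends to zero as $\tilde J\to\infty$, so it is not constant on any interval. At other fillings we perturb from $V=0$, where $\kappa=1/(8\tilde J)$.

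At finite $U$ the interaction equals $\frac U4\sum_l(l-l_0)(l-l_0-1)(\alpha_l^2+\beta_l^2)$ on each site, plus a term linear in $n$. After division by $U$, the equations for $\alpha$ become $\alpha=O(1/U)$. The implicit function theorem in $1/U$ continues the solution, and $\kappa>0$ lets us adjust $\mu(J)$ to keep the filling fixed. The new diagonal blocks of $M$ and $P$ are of order $U$ and the mixed blocks are bounded, so (c) persists. Finally, $\kappa$ tends to its two-level value. ∎

## IV. Dynamics under a Cyclic Ramp

Let $s=t/\tau\in[0,2]$, with primes denoting $s$ derivatives. We take any smooth $J(s)$ with range $[J_f,J_i]$ that equals $J_i$ near $s=0$ and $s=2$. An example is the ramp of Ref. [3] with its corners rounded. The system starts in $X^*(J_i,v)$.

With $\Phi$ the site averaged order parameter, assumed nonzero initially, we study
$$r=\frac{\overline{\Phi(2\tau)}}{\overline{\Phi(0)}},\qquad\rho_d=1-\frac1{L^2}\sum_x\Big|\sum_lf^*_{lx}(0)f_{lx}(2\tau)\Big|^2,\qquad Q=\frac{\mathcal E(2\tau)-\mathcal E(0)}{L^2}. \tag{7}$$

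Their limits are fixed by one ordinary differential equation. Let $\eta(s)$ be the centered Gaussian process with covariance $\mathcal C(J(s),J(s'))$, and solve
$$(\kappa\theta_k')'+(k\cdot\rho_sk)\,\theta_k=\eta',\qquad\theta_k(0)=\theta_k'(0)=0. \tag{8}$$
Let $S(k)$ be the variance of $\theta_k(2)$, and let $W(k)$ be the mean of $\frac12[\kappa\theta_k'^2+(k\cdot\rho_sk)\theta_k^2]$ at $s=2$. Define
$$\sigma_K^2=\frac1{K^2}\sum_{k\in(2\pi/K)\mathbb Z^2}S(k),\qquad B_K=\frac1{K^2}\sum_{k\in(2\pi/K)\mathbb Z^2}W(k). \tag{9}$$
For $K=\infty$ the sums become $\int d^2k/(2\pi)^2$. Finally, let $\Theta=\int_0^2\mu\,ds$ and $p_l=|f_{l0}(0)|^2$.

**Theorem 1.** *Suppose that the superfluid is uniformly stable. As $\tau\to\infty$ with $L/\tau\to K\in(0,\infty]$,*
$$r=e^{-i\tau\Theta}e^{-\sigma_K^2/2}+o(1),\qquad\tau^2\,\overline Q\to B_K,$$
$$\overline{\rho_d}=1-\sum_{l,l'}\overline{p_lp_{l'}}\,\cos[(l-l')\tau\Theta]\;e^{-(l-l')^2\sigma_K^2/2}+o(1). \tag{10}$$
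*The case $K=\infty$ includes taking $L\to\infty$ first. If $V>0$ and $\kappa$ is not constant along the ramp, then $0<\sigma_\infty^2<\infty$ and $0<B_\infty<\infty$.*

In the thermodynamic limit the observables are self-averaging. Each sample therefore loses a fixed fraction of its order parameter, however slow the ramp, although the energy it absorbs tends to zero. For $\Theta\neq0$ the defect density keeps oscillating. Both $\sigma$ and $B$ vanish in the clean system.

For small $K$ the picture changes. The $k=0$ mode dominates, and $\sigma_K^2\simeq S(0)\tau^2/L^2$. This mode is a global phase, so the modulus of $\Phi$ is restored in each sample. The phase varies between samples, which gives $\overline{\rho_d}$ a Gaussian envelope and a plateau at $1-\sum_l\overline{p_l^2}$. Similar dephasing between samples has been noted for sound waves [10].

At weak disorder the damping exponent grows as $V^2$, while the plateau is nearly independent of $V$. For two levels the plateau is half the maximum of the clean oscillation. These features resemble the data of Ref. [3], where clean maxima of about 0.6 and 1 become plateaus of about 0.3 and 0.6. Those simulations lie outside our hypotheses, so the comparison is only suggestive.

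The coefficients are explicit for the two-level functional at mean filling $\nu$ as $V\to0$. Then $\kappa=1/(8\tilde J)$, $\rho_s=2\tilde J\nu(1-\nu)$ and $\eta=-\kappa\hat v$, where $\hat v$ has variance $V^2/12$. The product $\kappa\rho_s$ is constant. With $c_s=\sqrt{\rho_s/\kappa}$, the combination
$$w=\theta_k+i\,\frac{\kappa\theta_k'-\eta+\eta(0)}{\kappa c_s|k|}$$
obeys $w'=-ic_s|k|w-\hat v(1-J/J_i)$. To leading order in $V$ this gives
$$\frac{\sigma_\infty^2}2=\frac{V^2}{48\pi}\int_0^\infty k\,({\rm Re}\,g)^2dk,\qquad B_\infty=\frac{V^2\rho_s(J_i)}{48\pi}\int_0^\infty k^3|g|^2dk,$$
$$g(k)=\int_0^2\Big(1-\frac{J(s)}{J_i}\Big)\exp\Big(ik\int_s^2c_s\,ds'\Big)ds. \tag{11}$$

## V. Derivation of the Large $\tau$ Limit

We take $K$ finite until Section V E. Let $\langle u,w\rangle=L^{-2}\sum_xu_x^*\cdot w_x$, with norm $\|\cdot\|$. We also use the plain sum and supremum norms $|\cdot|_2$ and $|\cdot|_\infty$. Put $\|\vartheta\|_1^2=\|\vartheta\|^2+\tau^2\|D\vartheta\|^2$, and let $\|\cdot\|_{-1}$ be the dual norm. Plane waves are $e_k=e^{ik\cdot x/\tau}$, with $k\in(2\pi\tau/L)\mathbb Z^2$ and $|k_j|\le\pi\tau$.

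We write $A\prec A'$ if $A\le(\ln\tau)^CA'$, uniformly in $s$, outside an event whose probability is smaller than any power of $1/\tau$. The observables are bounded, so this event can be discarded. Averages of quasi-local fields on the torus and on $\mathbb Z^2$ differ by $O(e^{-cL})$, which we also discard.

A quasi-local scalar field $q(s)$, smooth in $s$, satisfies
$$\|q-\bar q\|_{-1}\prec1/\tau. \tag{12}$$
Indeed, changing one $v_y$ changes $\tau\langle e_k,q\rangle$ by $O(1/L)$. By the bounded differences inequality [11], its deviation exceeds $\ln\tau$ with probability at most $Ce^{-c\ln^2\tau}$. A union bound over $k$ and a fine grid of $s$, together with $\sum_k(1+k^2)^{-1}\le C\ln\tau$, gives (12).

### A. The linearized motion

Put $u=X-X^*(s)$ and $Z=(u,Y)$, and measure $\theta$ relative to $-\tau\int_0^s\mu$. Up to a constant, $\mathcal E+\dot J\mathcal G-\mu\sum n$ equals
$$\mathcal H=\tfrac12u\cdot Mu+\tfrac12Y\cdot PY+\tau^{-1}\zeta\cdot Y+\mathcal R(Z). \tag{13}$$
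Here $\zeta=J'\partial_Y\mathcal G$ is quasi-local, and $\mathcal R$ is a sum of smooth local terms of order $|Z|^3+|Z|^2/\tau$. The equations of motion are $\dot u=D^*\partial_Y\mathcal H-\partial_sX^*/\tau$ and $\dot\vartheta=-\partial_u\mathcal H$.

Without $\mathcal R$ they give $u=-M^{-1}\vartheta'/\tau$ and
$$(M^{-1}\vartheta')'+\tau^2D^*PD\vartheta=F\equiv\tau(\partial_sX^*-D^*\zeta). \tag{14}$$
Below, $\vartheta$ and $Z_0=(u,Y)$ denote the solution of this linear problem.

The density component of $\partial_sX^*$ has zero mean, by (b). All other parts of $F$ pair with $D\vartheta$. Hence (12) gives $\|\partial_s^jF\|_{-1}\prec1$ for $j\le3$. Equation (14) implies
$$\frac d{ds}\Big[\tfrac12\langle\vartheta',M^{-1}\vartheta'\rangle+\tfrac{\tau^2}2\langle D\vartheta,PD\vartheta\rangle+\|\vartheta\|^2-\langle F,\vartheta\rangle\Big]=-\langle F',\vartheta\rangle+O(\|\vartheta'\|^2+\|\vartheta\|_1^2).$$
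Gronwall's inequality gives $\|\vartheta'\|+\|\vartheta\|_1\prec1$.

We repeat this for the first two derivatives of (14). Terms containing derivatives of $P$ are included in $F$, and those containing derivatives of $M^{-1}$ are bounded in $\|\cdot\|$. All initial data vanish, because $J$ is constant near $s=0$. Thus
$$\|\vartheta\|_1+\|\vartheta'\|_1+\|\vartheta''\|_1\prec1. \tag{15}$$
In two dimensions, Fourier expansion gives $|\vartheta|_\infty\le C\sqrt{\ln\tau}\,\|\vartheta\|_1$. It follows that
$$|Z_0|_2+|Z_0'|_2+|Y''|_2\prec1,\qquad|\vartheta|_\infty\prec1,\qquad|u|_\infty+|u'|_\infty\prec1/\tau.$$

To show that $Y$ is small at every site, we use Widman's hole-filling argument [12]. By (14), $D^*PD\vartheta=F_1$ with $|F_1|_\infty\prec1/\tau$. Let $I(R)$ be the sum of $|Y|^2$ over the square of radius $R$ around a given site, with $R$ larger than the range of $P$.

Subtract from $\theta$ its mean on the annulus between radii $2R$ and $5R$. Multiply the resulting $\vartheta$ by a cutoff falling linearly from 1 at radius $3R$ to 0 at $4R$, and call the product $\tilde\vartheta$. Then
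$$D\tilde\vartheta\cdot PD\tilde\vartheta=\tilde\vartheta\cdot F_1+D\tilde\vartheta\cdot P(D\tilde\vartheta-Y).$$
The left side is at least $cI(R)$. The last term involves only the annulus, where Poincaré's inequality applies. Hence
$$I(R)\le C[I(8R)-I(R)]+(\ln\tau)^CR^2/\tau.$$
This gives $I(R)\le\frac C{C+1}I(8R)+(\ln\tau)^CR^2/\tau$. Iterating up to $R\sim\tau^{1/4}$ bounds $|Y|_\infty$ by a negative power of $\tau$. Interpolation in $s$ with $|Y''|_\infty\prec1$ does the same for $Y'$. So, for some $a>0$,
$$|Z_0|_\infty+|Z_0'|_\infty\prec\tau^{-2a}. \tag{16}$$

### B. Nonlinear corrections

Let $(\delta u,\delta\vartheta)$ be the difference between the true and the linear solution, and put $z=(\delta u,D\delta\vartheta)$. This difference obeys Hamilton's equations with
$$\mathcal H_1=\tfrac12z\cdot{\rm diag}(M,P)z+\mathcal R(Z_0+z)-\mathcal R(Z_0).$$
By (15) and (16), the parts of $\mathcal H_1$ and $\partial_s\mathcal H_1$ linear in $z$ are at most $\tau^{-a}|z|_2$. As long as $|z|_2$ stays below a small constant,
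$$\mathcal H_1\ge c|z|_2^2-C\tau^{-2a},\qquad\Big|\frac{d\mathcal H_1}{ds}\Big|=|\partial_s\mathcal H_1|\le C(|z|_2^2+\tau^{-2a}).$$
Gronwall's inequality and continuity give $|z|_2\le C\tau^{-a}$ throughout the ramp. Integrating $\delta\vartheta'=-\tau(M\delta u+\partial_u\mathcal R)$ then yields
$$|z|_2+\|\delta\vartheta\|\le C\tau^{-a}. \tag{17}$$
In particular, the solution never leaves the coordinates of Section II, and no vortices form.

### C. Local correctors

Equation (14) still has random coefficients. We remove them with correctors, as in stochastic homogenization [13]. The errors must beat the logarithms in (15), and the following elementary construction suffices.

Let $\epsilon=\exp[-(\ln\tau)^{1/4}]$. Let $E_1,E_2$ be the constant unit phase gradients, and put ${\rm curl}\,q=\nabla_1q_2-\nabla_2q_1$. A field has range $R$ if it depends only on potentials within distance $R$.

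**Lemma.** *There are homogeneous fields $\chi_j,\psi_j$, whose range and size are at most $\tau^{o(1)}$ uniformly in $s$, such that*
$$P(E_j+D\chi_j)=\rho_sE_j+{\rm curl}^*\psi_j+r_j,\qquad\overline{|r_j|^2}\le C\epsilon^2. \tag{18}$$

*Proof.* We use the mean square norm on homogeneous fields. Let $\Pi$ project onto the closure of the range of $D$. The minimizer $\Xi_j$ in (4) lies in this space and solves $\Pi P(E_j+\Xi_j)=0$. The mean of $P(E_j+\Xi_j)$ is $\rho_sE_j$.

Write $\Delta=\nabla^*\nabla=8\sin^2(\omega/2)$ and define
$$w_N=\Big[\frac{\sin(N\omega/2)}{N\sin(\omega/2)}\Big]^2,\qquad g_N=\frac{1-w_N}\Delta.$$
Both are polynomials in $\Delta$ of degree less than $N$. They satisfy $0\le w_N\le\min(1,8/N^2\Delta)$ and $0\le g_N\le CN^2$. Since $\Delta=\nabla\nabla^*+{\rm curl}^*{\rm curl}$ on two-component fields,
$$q-\bar q=w_N(q-\bar q)+\nabla g_N\nabla^*q+{\rm curl}^*g_N\,{\rm curl}\,q, \tag{19}$$
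and the middle term equals $(1-w_N)\Pi q$.

If $q$ has range $R$, the spectral density of $q-\bar q$ is at most $CR^2\overline{|q|^2}$. For $N=\lceil R/\epsilon\rceil$, the first term in (19) is therefore $O(\epsilon)$ relative to $q$. For a field that also has $\beta$ components, set $\Gamma q=(g_N\nabla^*q,q_\beta)$. Then $D\Gamma q$ approximates $\Pi q$ with relative error $O(\epsilon)$. Moreover $\Gamma q$ has range $CR/\epsilon$ and size at most $CN^4|q|_\infty$.

Approximate $P$ within $\epsilon$ by a matrix $\tilde P$ whose entries have range $C\ln(1/\epsilon)$. Starting from $\chi=0$, iterate
$$\chi\to\chi-h\Gamma\tilde P(E_j+D\chi),$$
where $1/h$ is an upper bound for $P$. Up to an error $O(\epsilon)$ per step, $D\chi$ follows the contraction $\Xi\to\Xi-h\Pi P(E_j+\Xi)$, whose fixed point is $\Xi_j$. After $C\ln(1/\epsilon)$ steps, $D\chi$ is within $C\epsilon$ of $\Xi_j$. Its range and size are at most $\exp[C\ln^3(1/\epsilon)]=\tau^{o(1)}$.

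The field $q=\tilde P(E_j+D\chi)$ now has $\Pi q=O(\epsilon)$ and $\bar q=\rho_sE_j+O(\epsilon)$. Applying (19) to it gives (18), with $\psi_j=g_N\,{\rm curl}\,q$. ∎

### D. The long wavelength limit

Let $\Lambda=\epsilon^{-1/4}$. For $|k|\le\Lambda$ define
$$\Psi=e_k\Big(\mathbf 1+\frac i\tau\sum_jk_j\chi_j\Big),\qquad\hat\theta_k=\langle e_k,\theta\rangle,\qquad\hat n_k=\tau\langle e_k,n^*-\overline{n^*}\rangle.$$
The symbol $\approx$ means equality up to a mean square error $\Lambda^2\epsilon^2(\ln\tau)^C$. We test (14) against $\Psi$, using three relations.

(i) $\langle\Psi,M^{-1}\vartheta'\rangle\approx\kappa\hat\theta_k'$. The corrector term is $O(\tau^{-1+o(1)})$, and $M^{-1}(e_k\mathbf 1)=e_kM^{-1}\mathbf 1+O(|k|/\tau)$. The $\beta$ components are $\prec1/\tau$ by (15). Equation (12) then replaces the density component of $M^{-1}\mathbf 1$ by $\kappa$. The same argument applies with $\vartheta''$ in place of $\vartheta'$, and with $(M^{-1})'$ and $\kappa'$ in place of $M^{-1}$ and $\kappa$.

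(ii) $\tau^2\langle D\Psi,PD\vartheta\rangle\approx(k\cdot\rho_sk)\hat\theta_k$. Here
$$\tau PD\Psi=ie_k\sum_jk_jP(E_j+D\chi_j)+O(\tau^{-1+o(1)}),$$
and we insert (18). The constant term gives the result. The curl term is $O(\tau^{-1+o(1)})$ after summation by parts, because ${\rm curl}\,\nabla\theta=0$. The remainder is at most $C|k|\max_j\|r_j\|\,\|\vartheta\|_1$.

(iii) $\langle\Psi,F\rangle\approx\hat n_k'$. Up to $O(\tau^{-1+o(1)})$, the other terms have the form $k_j\langle e_k,q\rangle$, where $q$ is homogeneous with size and effective range $\tau^{o(1)}$. They vanish at $k=0$. Otherwise they have zero mean and variance $\tau^{-2+o(1)}$.

It follows that
$$(\kappa\hat\theta_k')'+(k\cdot\rho_sk)\hat\theta_k\approx\hat n_k'. \tag{20}$$
The energy estimate for this equation is uniform in $k$. Summed over $|k|\le\Lambda$, the errors have mean square energy norm at most $\Lambda^4\epsilon^2(\ln\tau)^C\to0$, so we may drop them. By (15), the omitted modes obey
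$$\Big\|\vartheta-\sum_{|k|\le\Lambda}\hat\theta_ke_k\mathbf 1\Big\|\prec1/\Lambda, \tag{21}$$
and the same holds for $\vartheta'$.

The source in (20) vanishes near $s=0$ and $s=2$, and all its $s$ derivatives have second moments bounded uniformly in $k$. Subtracting $\hat n_k'/(k\cdot\rho_sk)$ from the solution leaves the same equation with a source smaller by $k^{-2}$. Repeating this shows that the second moments of $\hat\theta_k(2)$ and $\hat\theta_k'(2)$ decay faster than any power of $k$, uniformly in $\tau$. The same holds for $S$ and $W$.

It therefore suffices to consider finitely many $k$. These modes are sums of quasi-local variables with weights $O(1/L)$, and the covariance of $\hat n_k$ tends to $\mathcal C/K^2$. After truncating the range, the central limit theorem for finitely dependent variables applies. Thus, at $s=2$, the phase $\theta_x$ is asymptotically normal with mean zero and variance $\sigma_K^2$.

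### E. The observables

By (16) and (17), the final state near $x$ is the initial state rotated by $\theta_x-\tau\Theta$, up to $o(1)$ in mean square. So $\Phi$ and $1-\rho_d$ are sums of terms $\langle o,e^{ij(\theta-\tau\Theta)}\rangle$ with $o$ quasi-local. For $\Phi$ we have $j=1$. For $1-\rho_d$ we have $j=l-l'$ and $o=p_lp_{l'}$.

Since $\|e^{ij\theta}\|_1\prec1$, Eq. (12) replaces $o$ by $\bar o$. The disorder average of $e^{ij\theta_x}$ tends to $e^{-j^2\sigma_K^2/2}$. This proves the formulas for $r$ and $\overline{\rho_d}$.

Particle number is conserved, so $Q=\mathcal H/L^2$ at $s=2$. There $F=0$ and $M'=0$. Equations (14), (16) and (17) give
$$2\tau^2Q=\langle\vartheta',M^{-1}\vartheta'\rangle-\langle\vartheta,M^{-1}\vartheta''\rangle+o(1).$$
We insert (21) in the left entries. Relation (i) evaluates the first term, and (14) with (ii) evaluates the second. The result is
$$2\tau^2Q=\sum_{|k|\le\Lambda}\big[\kappa|\hat\theta_k'|^2+(k\cdot\rho_sk)|\hat\theta_k|^2\big]+o(1),$$
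with an error that vanishes in mean. Hence $\tau^2\overline Q\to B_K$.

For $K=\infty$, compare two systems whose potentials agree within distance $R$ of the origin. By quasi-locality, $\sup_xe^{-c|x|}|\delta f_x|$ is initially $O(e^{-cR})$. Equation (2) is Lipschitz and has finite range, so this quantity stays below $Ce^{C\tau-cR}$.

There is therefore a $K_0$ such that all systems with $L\ge K_0\tau$, including the infinite one, have the same averaged observables up to $O(e^{-\tau})$. Consequently $\sigma_K$ and $B_K$ are constant for $K\ge K_0$. Letting $K\to\infty$ turns the sums (9) into integrals.

It remains to prove positivity. We have $\theta_k(2)=\int_0^2G_k\eta'\,ds$, where $G_k$ solves the homogeneous form of (8) with $G_k(2)=0$ and $\kappa G_k'(2)=-1$. Put $q_x=\int G_k\partial_sn_x^*\,ds$, so that $S(k)=\lim L^{-2}{\rm Var}\sum_xq_x$. Since the $v_y$ are independent,
$$S(k)\ge{\rm Var}\,h(v_0),\qquad h(v_0)=\sum_x\big(\mathbb E[q_x|v_0]-\bar q\big).$$
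A uniform shift of the potential gives $\sum_y\partial X^*/\partial v_y=-M^{-1}\mathbf 1$. Therefore $\overline{dh/dv_0}=-\int G_k\kappa'\,ds$. If $S(k)=0$, then $h$ is constant and this integral vanishes.

As $k$ runs along a ray, the functions $G_k$ include all Dirichlet eigenfunctions of the Sturm-Liouville problem (8) on $[0,2]$. These are complete, so $S\equiv0$ would force $\kappa'\equiv0$. Since $S$ is continuous and $W\ge\frac12(k\cdot\rho_sk)S$, both $\sigma_\infty^2$ and $B_\infty$ are positive. This proves Theorem 1. ∎

## VI. Beyond the Variational Wavefunction

We now show that the obstruction is also present in the exact quantum dynamics. Consider (1), still with cutoff $m$, for $0\le t\le T$. The parameters may depend arbitrarily on time, with $|J(t)|\le J_0$, and the disorder is $\lambda(t)v_x$.

We assume that $\int_0^T\lambda\,dt\ge\bar\lambda T$ for a fixed $\bar\lambda>0$, and that the initial state is independent of $v$. The $v_x$ are now independent and bounded, with a density $p$ of finite Fisher information $\mathcal I=\int p'^2/p$. This setting includes loading a clean condensate into the disorder and then ramping the hopping linearly to zero and back, through any phase.

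Let $H_f$ be the final Hamiltonian, taken to be independent of $T$. Let $e(h)$ be the ground state energy per site of $H_f-\frac h2\sum_x(b_x+b_x^\dagger)$ in the thermodynamic limit. The equilibrium order parameter is $\Phi_{\rm eq}=-e'(0^+)$. Let $Q_T$ be the mean final energy per site above $e(0)$, and let $\Phi_T=|L^{-2}\sum_x\overline{\langle b_x\rangle}|$, both taken as upper limits for $L\to\infty$.

**Theorem 2.** *If $Q_T\to0$ as $T\to\infty$, then $\Phi_\infty=\limsup\Phi_T$ satisfies*
$$\Phi_\infty+\gamma\Phi_\infty^2\le\Phi_{\rm eq},\qquad\gamma=\frac{c_m\bar\lambda^2}{\mathcal IJ_0^2}, \tag{22}$$
*where $c_m>0$ depends only on $m$. In particular, $\Phi_\infty<\Phi_{\rm eq}$ whenever $\Phi_{\rm eq}>0$.*

*Proof.* Divide the lattice into blocks of side $\ell=\lceil\sqrt T\rceil$, and let $\mathsf b$ be the average of $b_x$ over one block. We use the Lieb-Robinson bound in the following form [14]. Restrict the Hamiltonian to the region $\Omega$ within distance $C_mJ_0T$ of the block. This changes the evolved operator $\mathsf b$ by $o(1)$ in norm, uniformly in the on-site terms.

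Let $F(v)$ be the expectation of $\mathsf b$ under the restricted evolution, so $|F|\le\sqrt m$. The particle number in $\Omega$ is conserved by this evolution. Adding $\delta$ to every $v_x$ in $\Omega$ therefore multiplies $F$ by $e^{-i\delta T_\lambda}$, where $T_\lambda=\int\lambda\,dt$.

Choose a constant phase so that $\overline F\ge0$, and differentiate $\overline{{\rm Im}\,F}$ with respect to $\delta$. Moving the shift onto the probability density gives
$$T_\lambda\overline F=\overline{{\rm Im}\,F\sum_{x\in\Omega}p'(v_x)/p(v_x)}.$$
We apply the Cauchy-Schwarz inequality, as in the Cramér-Rao bound, together with $({\rm Im}\,F)^2\le2\sqrt m\,(|F|-{\rm Re}\,F)$. This gives
$$|\overline F|+\frac{T_\lambda^2}{2\sqrt m\,\mathcal I|\Omega|}\,|\overline F|^2\le\overline{|F|}. \tag{23}$$
In two dimensions $|\Omega|\le(3C_mJ_0T)^2$ for large $T$, so the coefficient is at least $\gamma$. Averaging over blocks and using convexity gives $\Phi_T+\gamma\Phi_T^2\le\mathcal M+o(1)$, where $\mathcal M$ is the block and disorder average of $|\langle\mathsf b\rangle|$.

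Finally, rotate the phase of each block in the final state so that every $\langle\mathsf b\rangle$ is nonnegative. Only bonds between blocks are affected, so the energy per site changes by at most $C/\ell$. The variational principle gives
$$e(h)\le e(0)+Q_T+C/\ell-h\mathcal M.$$
Letting $T\to\infty$ and then $h\to0^+$ proves (22). ∎

## VII. Conclusions

We have obtained the exact large $\tau$ limits of the order parameter, the defect density and the residual energy for smooth cyclic ramps in the variational dynamics of a two-dimensional disordered superfluid. All three follow from the compressibility, the stiffness and the equilibrium density covariance through Eq. (8). In this regime, the recovery of the order parameter and the damping of the defect density are finite size effects, with $\tau/L$ as the scaling variable. In the thermodynamic limit the order parameter is reduced by a factor independent of $\tau$. Theorem 2 shows that the exact quantum dynamics has a similar obstruction.

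Theorem 1 requires a uniformly stable superfluid. It does not cover ramps into the Bose glass or the Mott insulator, which include those simulated in Ref. [3]. It also requires rounded corners. For a sharply linear ramp $g(k)$ decays as $k^{-2}$, so the first integral in (11) converges and the second diverges logarithmically. This suggests $Q\sim\ln\tau/\tau^2$ for that ramp, which we have not proved. Theorem 2 allows any ramp through any phase, but it gives only an inequality, and it needs a smooth disorder distribution and an initial state independent of the disorder.
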